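\documentclass[twoside]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.9cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\bpf}{\noindent {\em Proof.  }}
\newcommand{\epf}{\qed \vspace{+10pt}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\be}{\beta}
\newcommand{\de}{\delta}
\newcommand{\De}{\Delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\si}{\sigma}
\newcommand{\Ub}{\overline{U}}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title{\Large \bf The limit shape of the Betti numbers of moduli of\\ one-dimensional sheaves on $\bP^2$}
\author{Claude}
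\date{Autonomous unpublished manuscript}
\maketitle

\setcounter{section}{-1}

\begin{abstract}
We determine the limit shape of the Betti numbers of the moduli space of one-dimensional sheaves of degree $d$ on $\bP^2$. As $d\to\infty$ they follow the logistic distribution, on the scale $d\log d$. We also obtain a closed formula for each of their moments, with relative error $O(\log d/d)$.
\end{abstract}

\section{Overview}
Let $M_d$ be Le Potier's moduli space of stable sheaves on $\bP^2$ with Hilbert polynomial $dm+1$ \cite{LP}. It is a smooth projective variety of dimension $d^2+1$ without odd cohomology. Its Betti numbers are the refined BPS numbers of local $\bP^2$ in the Nekrasov-Shatashvili limit.

The purpose of this article is to find the size and the distribution of these numbers for large $d$. Put
$$
c=\log 27-\sum_{k=1}^\infty\frac{(3k)!}{k\,(k!)^3\,27^k}=2.9075\ldots,\qquad \si_d=\frac{3\,d\log d}{4\pi^2},
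$$
and let $J_d$ be the random variable which takes the value $j-\frac{d^2+1}{2}$ with probability $b_{2j}(M_d)/\chi(M_d)$.

\begin{theorem}\label{main0}
As $d\to\infty$, the following hold.
\begin{enumerate}
\item[(1)] $\chi(M_d)\sim \dfrac{4\pi^2}{9}\,\dfrac{e^{cd}}{d^3\log^2 d}$.
\item[(2)] $J_d/\si_d$ converges, in distribution and with all moments, to the logistic distribution, whose density is $\frac14\cosh^{-2}(x/2)$.
\item[(3)] If $(j-\frac{d^2+1}{2})/\si_d$ tends to a real number $x\ne0$, then
$$
b_{2j}(M_d)\sim\frac{4\pi^4}{27}\,\frac{e^{cd}}{d^4\log^3d}\,\frac{1}{\cosh^2(x/2)}.
$$
\end{enumerate}
\end{theorem}

At $x=0$ we prove only the lower bound in (3). The convergence in the theorem is slow, and Theorem \ref{main} gives a sharper formula for the moments which includes all logarithmic corrections.

The problem of finding limit shapes of Betti numbers in families of moduli spaces was put forward by Hausel and Rodriguez-Villegas \cite{HRV}, following Reineke's Airy law for noncommutative Hilbert schemes \cite{R}. For $M_d$, the Betti numbers have been computed for small $d$ (e.g. \cite{CC}), and Bousseau \cite{B1} gave an algorithm for every $d$. They are known explicitly in a stable range of cohomological degrees whose length is linear in $d$ \cite{Y,PS}. That range carries a vanishing fraction of the cohomology, and we know of no earlier determination of the limit shape.

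The idea that the conifold point governs large degrees is due to Candelas, de la Ossa, Green and Parkes \cite{CDGP} and, in higher genus, to Bershadsky, Cecotti, Ooguri and Vafa \cite{BCOV}. Klemm and Zaslow \cite{KZ} applied it to the unrefined invariants of local $\bP^2$, and the order of growth in (1) is the one predicted in this way. Our contributions are (2), (3) and Theorem \ref{main}. Their geometric input is Bousseau's correspondence between $M_d$ and the maximal contact Gromov-Witten theory of $\bP^2$ relative to a cubic \cite{B2}, together with the results of \cite{BFGW} and \cite{BS} on that theory.

Section \ref{s:1} fixes notation and proves the analytic properties of the mirror map that we need. In Section \ref{s:2} we state the geometric input, compute the moments and deduce Theorem \ref{main0}.

\paragraph{Convention} Cohomology has rational coefficients. The letter $g$ indexes moments and is always fixed while $d\to\infty$; implied constants may depend on it. The symbol $[u^k]$ extracts the coefficient of $u^k$.

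\section{Preliminaries}\label{s:1}
\paragraph{Moments}
Let $P_d(u)=\chi(M_d)\,\bE[e^{uJ_d}]$. It is even in $u$ by Poincar\'e duality, and we define $p_g(d)$ by
\begin{equation}\label{pg}
\frac{u/2}{\sinh(u/2)}\,P_d(u)=\sum_{g=0}^\infty p_g(d)\,u^{2g}.
\end{equation}
In particular $p_0(d)=\chi(M_d)$. We also define positive numbers $\be_g$ by
$$
\frac{x/2}{\sin(x/2)}=\sum_{g=0}^\infty\be_g\,x^{2g},
$$
so that $\be_0=1$ and $\be_g=(1-2^{1-2g})|B_{2g}|/(2g)!$ for $g\geq1$. The logistic density $f(x)=\frac14\cosh^{-2}(x/2)$ has moment generating function
\begin{equation}\label{logistic}
\int_{-\infty}^\infty e^{vx}f(x)\,dx=\frac{\pi v}{\sin \pi v}=\sum_{g=0}^\infty\be_g\,(2\pi v)^{2g},\qquad |v|<1.
\end{equation}
It is therefore determined by its moments.

\paragraph{The mirror map}
Write $\theta=z\frac{d}{dz}$ and set
$$
\varpi=\sum_{k=0}^\infty\frac{(3k)!}{(k!)^3}z^k={}_2F_1(\tfrac13,\tfrac23;1;27z),\qquad
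w=z\exp\int_0^z(\varpi-1)\frac{dz}{z},
$$
$$
\De=1-27z,\qquad s=\De\,\frac{\theta\varpi}{\varpi}.
$$
Thus $\theta\log w=\varpi$. The functions $s$ and $\De$ are algebraically independent. The hypergeometric equation $\De\,\theta^2\varpi=(1-\De)(\theta+\frac29)\varpi$ shows that $\theta$ acts on $\bQ[s,\De^{\pm1}]$ by
\begin{equation}\label{theta}
\theta=\theta_0+\De\,\partial_\De+\tfrac29(1-\De)\,\partial_s,\qquad \theta_0:=-\partial_\De-\frac{s^2}{\De}\,\partial_s .
\end{equation}

Let $U=\bC\setminus[\frac1{27},\infty)$, and let $\Ub$ be obtained from $U$ by attaching the two edges of the cut $(\frac1{27},\infty)$. On $\Ub$ we have $|\arg\De|\leq\pi$, and we put
$$
\ka=\frac{\sqrt3}{2\pi},\qquad L=\log\frac{27}{\De},\qquad \varphi(\De)=\De\,(L+1).
$$
Note that $\varphi'=L$.

\begin{lemma}\label{mirror}
The functions $\varpi$, $w$ and $s$ are holomorphic on $U$ and continuous on $\Ub$, and the only zero of $w$ is the simple zero $z=0$. Moreover:
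\begin{enumerate}
\item[(1)] As $\De\to0$ in $\Ub$,
$$
\varpi=\ka L\,(1+O(\De)),\qquad s=\frac1L+O(\De),\qquad -\log w=c+\ka\varphi(\De)+O(\De^2L).
$$
\item[(2)] $|w|$ is increasing along each edge of the cut, and $|w|>e^{-c}$ on the circle $|z|=R$ for large $R$.
\end{enumerate}
\end{lemma}
\bpf
By its differential equation, $\varpi$ is holomorphic on $U$ and extends across the cut from either side. Euler's integral reads
$$
\varpi=\ka\int_0^1t^{-1/3}(1-t)^{-2/3}(1-27zt)^{-1/3}\,dt,
$$
and it remains valid on the edges. The last factor has argument in $[-\frac\pi3,\frac\pi3]$, so $\mathrm{Re}\,\varpi>0$ on $\Ub$. The opening assertions follow.

The logarithmic connection formula for ${}_2F_1$ gives $\varpi=\ka\,(L\,A(\De)+\De\,B(\De))$, where $A$ and $B$ are holomorphic at $0$ and $A(0)=1$. The constant $27$ in $L$ comes from the digamma identity $2\psi(1)-\psi(\frac13)-\psi(\frac23)=\log27$. Since $\theta=-(1-\De)\frac{d}{d\De}$, we get $\De\,\theta\varpi=\ka+O(\De L)$. This proves the first two estimates in (1). By Abel's theorem, $\log w\to-c$ as $z\to\frac1{27}$. Integrating $d\log w=-\varpi\,d\De/(1-\De)$ from $\De=0$ gives the third.

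On the edges $\theta\log|w|=\mathrm{Re}\,\varpi>0$. Hence, for $R\geq1$, the value of $\log|w|$ at $z=R$ exceeds $-c$ by a positive amount independent of $R$. The exponents of $\varpi$ at infinity are $\frac13$ and $\frac23$, so $\log|w|$ varies by $O(R^{-1/3})$ on the circle $|z|=R$. This proves (2).
\epf

\section{Betti numbers in large degree}\label{s:2}
\subsection{Generating series}
\paragraph{The relative theory}
Define power series $G_g=\sum_{n\geq1}G_{g,n}w^n$ by
$$
\sum_{g=0}^\infty G_g\,u^{2g}=\sum_{d,k\geq1}\frac{(-1)^{d(k-1)}}{k^2}\,\frac{u}{2\sinh(ku/2)}\,P_d(ku)\,w^{kd}.
$$
Equivalently,
\begin{equation}\label{cover}
(-1)^nG_{g,n}=\sum_{k|n}k^{2g-3}(-1)^{n/k}\,p_g(n/k).
\end{equation}
Let $E\subset\bP^2$ be a smooth cubic. By \cite{B2} and the $\chi$-independence theorem \cite{MS}, $-G_g$ is the positive degree part of the genus $g$ maximal contact series $F_g^{\bP^2/E}$ of \cite{BFGW}, in the variable $Q=-w$. We regard $G_g$ as a function of $z$ through the mirror map, and put
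$$
H_1=\frac1{24\De},\qquad H_g=\theta G_g\quad(g\geq2).
$$

\begin{prop}[\cite{BFGW}]\label{BFGW}
We have
$$
\Big(w\frac{d}{dw}\Big)^3G_0=\frac1{3\De\varpi^3}-\frac13,\qquad G_1=\frac1{24}\log\frac{z}{w\De}.
$$
For $g\geq2$, the series $G_g$ lies in $\De^{2-2g}\,\bQ[s,\De]$ and satisfies the holomorphic anomaly equation
\begin{equation}\label{HAE}
\partial_sG_g=-\frac32\sum_{i=1}^{g-1}H_i\,H_{g-i}.
\end{equation}
\end{prop}

The variables of \cite{BFGW} are $q=-z$, $X=\De^{-1}$ and $S=sX-\frac13(X-1)$. The finite generation theorem there says that $X^{g-1}F_g^{\bP^2/E}$ is a polynomial in $X$ and $S$ of degree at most $3g-3$, which implies the form stated above.

\paragraph{The conifold coefficient}
The anomaly equation leaves the part of $G_g$ independent of $s$ undetermined. We need only its most singular term, which Brini and Schuler have computed in every genus.

\begin{prop}[\cite{BS}]\label{BS}
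For $g\geq2$, the value of the polynomial $\De^{2g-2}G_g$ at $s=\De=0$ is $3^{g-1}\be_g\,(2g-3)!$.
\end{prop}

This is the Nekrasov-Shatashvili limit of their leading conifold asymptotics, predicted in \cite{HK,BFGW}. It is usually stated in the conifold frame. There $\varpi$ is replaced by the solution holomorphic at $\De=0$, so that $s=O(\De)$, and the flat coordinate is $t_{\mathrm{con}}=\De/\sqrt3+O(\De^2)$. The statement is then that $F_g^{\bP^2/E}$ has leading term
$$
-\frac{(1-2^{1-2g})\,|B_{2g}|}{2g(2g-1)(2g-2)}\;t_{\mathrm{con}}^{\,2-2g}.
$$
As an illustration of the normalizations,
$$
G_2=\Big(\frac7{1920}-\frac{s}{384}\Big)\frac1{\De^2}-\frac{29}{5760\,\De}+\frac1{720}=\frac{29}{640}\,w+\frac{207}{64}\,w^2+\cdots,
$$
which agrees with $M_1=\bP^2$ and $M_2=\bP^5$.

\subsection{A closed formula for the moments}
Consider the formal series
$$
\ep(t)=-\sum_{g=1}^\infty3^g\be_g\,(2g-2)!\;u^{2g}\,t^{1-2g}.
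$$
Let $\cH$ be a contour in the closed unit disc which starts at $-1$ below the negative real axis, turns counterclockwise around $0$, and returns to $-1$ above the axis.

\begin{theorem}\label{main}
For every $g\geq0$,
\begin{equation}\label{closed}
p_g(d)=-\frac{e^{cd}}{3\ka d^2}\cdot\frac1{2\pi i}\int_{\cH}[u^{2g}]\,e^{\ka d(\varphi(t)+\ep(t))}\,dt\cdot\Big(1+O\Big(\frac{\log d}{d}\Big)\Big).
\end{equation}
To leading order,
\begin{equation}\label{leading}
p_g(d)\sim\be_g\,\frac{e^{cd}}{d}\,(2\pi\si_d)^{2g-2}.
\end{equation}
\end{theorem}

The proof has two steps. We first find the most singular part of $H_g$, including its dependence on $s$. We then show that this part controls the coefficients.

\paragraph{Solving the anomaly equation}
Let $G_1^0=-\frac1{24}\log\De$, and for $g\geq2$ let $G_g^0$ be the component of $G_g$ in $\De^{2-2g}\bQ[s]$. Then $H_g^0:=\theta_0G_g^0$ has the form $\De^{1-2g}h_g(s)$ for a polynomial $h_g$. By \eqref{theta} and Proposition \ref{BS}, for all $g\geq1$,
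\begin{equation}\label{Hg}
H_g-H_g^0\in\De^{2-2g}\,\bQ[s,\De],\qquad h_g(0)=3^{g-1}\be_g\,(2g-2)!.
\end{equation}
The next lemma solves the anomaly equation by a Legendre transform, which is the tree level form of the change of frame in \cite{BCOV,ABK}.

\begin{lemma}\label{solution}
After the substitution $s=1/L$,
$$
\sum_{g=1}^\infty H_g^0\,u^{2g}=\frac L3\sum_{n=1}^\infty\frac{(-1)^n}{n!}\Big(\frac1L\frac{d}{d\De}\Big)^{n-1}\frac{\ep(\De)^n}{L}.
$$
\end{lemma}
\bpf
Put $\cG=\sum_{g\geq1}G_g^0u^{2g}$ and
$$
W(t)=-\frac{u^2}{24}\log t+\sum_{g=2}^\infty3^{g-1}\be_g\,(2g-3)!\;u^{2g}\,t^{2-2g},
$$
so that $3W'=\ep$. The terms of order $\De^{2-2g}$ in \eqref{HAE}, together with Proposition \ref{BS}, give
\begin{equation}\label{model}
\partial_s\cG=-\tfrac32(\theta_0\cG)^2,\qquad \cG|_{s=0}=W(\De).
\end{equation}
By induction on $g$, these conditions determine $\cG$ among series in $u^2$ without constant term whose coefficients are polynomial in $s$.

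We construct a solution. Write $\de=t-\De$ and
$$
K(\de)=\int_0^\de\Big((\De+v)\log\Big(1+\frac v\De\Big)-v\Big)dv,\qquad
\Lambda(t,\De,s)=W(t)+\frac{\de^2}{6s}-\frac{K(\de)}3 .
$$
The equation $\partial_t\Lambda=0$ is
\begin{equation}\label{critical}
\de=s\,\big(K'(\de)-\ep(\De+\de)\big).
\end{equation}
As $K'(\de)=O(\de^2)$, it has a unique solution $\de\in su^2\,\bQ[s,\De^{\pm1}][[u^2]]$. Let $\Lambda_*$ be the corresponding critical value. Its coefficients are polynomial in $s$, and $\Lambda_*=W(\De)$ at $s=0$. At fixed $t$ one has $\partial_\De K=-\de^2/2\De$. Hence
$$
\partial_s\Lambda_*=-\frac{\de^2}{6s^2},\qquad
\partial_\De\Lambda_*=-\frac{\de}{3s}+\frac{\de^2}{6\De},\qquad
\theta_0\Lambda_*=\frac{\de}{3s}.
$$
So $\Lambda_*$ satisfies \eqref{model}. It follows that $\cG=\Lambda_*$ and $\sum_gH_g^0u^{2g}=\de/3s$.

Now set $s=1/L$. Since $\varphi(t)-\varphi(\De)=L\de-K'(\de)$, equation \eqref{critical} becomes
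$$
\varphi(t)+\ep(t)=\varphi(\De).
$$
In the local coordinate $\xi=\varphi(\De)$, Lagrange's inversion formula gives
$$
\de=\sum_{n=1}^\infty\frac{(-1)^n}{n!}\,\frac{d^{n-1}}{d\xi^{n-1}}\Big(\ep(\De)^n\,\frac{d\De}{d\xi}\Big).
$$
As $d\xi=L\,d\De$, this is the assertion.
\epf

\paragraph{Contour calculation}
We use a Hankel contour, as in singularity analysis \cite{FO}. Working in the $z$-plane avoids inverting the mirror map.

\begin{lemma}\label{contour}
Let $H$ be holomorphic on $U$ and continuous on $\Ub$. Assume that $H=\De^{-m}(h(1/L)+O(\De))$ as $\De\to0$, where $m\geq1$ is an integer and $h$ is a polynomial with lowest term $as^j$, $a\neq0$. Put
$$
I_d=\frac1{2\pi i}\int_{\cH}\De^{-m}\,h(1/L)\,e^{\ka d\varphi(\De)}\,d\De .
$$
Then
$$
\Res_{z=0}\;Hw^{-d}\,\frac{dz}{z}=e^{cd}\Big(I_d+O\big((d\log d)^{m-2}\big)\Big),\qquad
I_d\sim\frac{a\,(\ka d\log d)^{m-1}}{(m-1)!\,\log^jd}.
$$
\end{lemma}
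\bpf
Let $r=(\ka d\log d)^{-1}$ and $\rho=d^{-2/3}$, and fix $R$ as in Lemma \ref{mirror}(2). The only pole of $Hw^{-d}dz/z$ in $U$ is at $z=0$. So the residue is computed on the keyhole contour $\Gamma$ made of the circle $|z|=R$, the circle $|\De|=r$, and the two edges of the cut between them. We likewise take $\cH$ to consist of the circle $|\De|=r$ and the two edges of $[-1,-r]$. The two contours share the part $\Gamma_0$ on which $|\De|\leq\rho$, with opposite orientations.

By Lemma \ref{mirror}, for large $d$ we have $\log|w|\geq-c+\rho$ on $\Gamma\setminus\Gamma_0$, while $H=O(\rho^{-m})$ there. On $\cH\setminus\Gamma_0$ we have $\mathrm{Re}\,\varphi\leq-\rho$. Apart from the factor $e^{cd}$, these parts thus contribute $O(d^m\exp(-\ka d^{1/3}))$, which is negligible.

On $\Gamma_0$ put $\De=rv$, so that $|v|\geq1$. For large $d$ we have $\mathrm{Re}\,L\geq\frac23\log d$ and $|L|\leq2\log d$. Since either $|v|=1$ or $v$ is negative,
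\begin{equation}\label{bound}
e^{\ka d\varphi(\De)}=\exp\Big(v\,\frac{L+1}{\log d}\Big)=O\big(e^{-2|v|/3}\big).
\end{equation}
The quantity $d\cdot\De^2L$ is $O(r|v|^2)$ and tends to $0$ uniformly on $\Gamma_0$. Therefore Lemma \ref{mirror}(1) and $dz/z=-d\De/(1-\De)$ give
$$
Hw^{-d}\,\frac{dz}{z}=-e^{cd}\,\De^{-m}\big(h(1/L)+O(r|v|^2)\big)\,e^{\ka d\varphi(\De)}\,d\De .
$$
The sign accounts for the change of orientation. By \eqref{bound}, the error term integrates to $O(e^{cd}r^{2-m})$. This proves the first formula.

For fixed $v$ we have $L/\log d\to1$, and $h(1/L)\log^jd$ is bounded on $\Gamma_0$ and tends to $a$. By \eqref{bound}, dominated convergence and Hankel's formula,
$$
r^{m-1}\,I_d\,\log^jd\;\longrightarrow\;\frac a{2\pi i}\int v^{-m}e^v\,dv=\frac a{(m-1)!},
$$
the integral being taken around the whole negative axis.
\epf

\noindent{\em Proof of Theorem \ref{main}.  }
We have $dw/w=\varpi\,dz/z$ and $\theta G_1=H_1-\varpi/24$. Also $w^{-d}dw/w$ has no residue for $d\geq1$. So Proposition \ref{BFGW} gives
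$$
d^3\,G_{0,d}=\Res_{z=0}\;\frac{w^{-d}}{3\De\varpi^2}\,\frac{dz}z,\qquad
d\,G_{g,d}=\Res_{z=0}\;H_g\,w^{-d}\,\frac{dz}z\quad(g\geq1).
$$
By Lemma \ref{mirror} and \eqref{Hg}, Lemma \ref{contour} applies to both residues. For $g=0$ we take $m=1$ and $h=s^2/3\ka^2$. For $g\geq1$ we take $m=2g-1$ and $h=h_g$. Call the resulting integral $I_{g,d}$. In every case the error in Lemma \ref{contour} is $O(\log d/d)$ relative to $I_{g,d}$, and
$$
G_{g,d}\sim3^{g-1}\be_g\,\frac{e^{cd}}d\,(\ka d\log d)^{2g-2}=\be_g\,\frac{e^{cd}}d\,(2\pi\si_d)^{2g-2}.
$$
M\"obius inversion of \eqref{cover} now shows that $p_g(d)-G_{g,d}=O(d^Ce^{cd/2})$ for some $C$. This proves \eqref{leading}, and it remains to prove \eqref{closed} for $G_{g,d}$.

Write $\xi=\varphi(\De)$ along $\cH$. We integrate by parts in $\xi$, and use $\doteq$ for equality up to the boundary terms at $\De=-1$, which are exponentially small. Since $d^2\De/d\xi^2=1/(\De L^3)$,
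$$
I_{0,d}=\frac1{3\ka^2}\cdot\frac1{2\pi i}\int_\cH e^{\ka d\cdot\xi}\,\frac{d^2\De}{d\xi^2}\,d\xi
\doteq-\frac d{3\ka}\cdot\frac1{2\pi i}\int_\cH e^{\ka d\varphi}\,d\De .
$$
For $g\geq1$ we insert Lemma \ref{solution} and integrate its $n$-th term by parts $n-1$ times. Only $n\leq g$ contributes to the coefficient of $u^{2g}$, and we get
$$
I_{g,d}\doteq\frac13\cdot\frac1{2\pi i}\int_\cH[u^{2g}]\sum_{n=1}^\infty\frac{(-1)^n(-\ka d)^{n-1}}{n!}\,\ep^n\,e^{\ka d\varphi}\,d\De
=-\frac1{3\ka d}\cdot\frac1{2\pi i}\int_\cH[u^{2g}]\,e^{\ka d(\varphi+\ep)}\,d\De .
$$
Multiplying by $e^{cd}/d^3$ and $e^{cd}/d$ respectively gives \eqref{closed}.
\epf

\paragraph{The limit shape}
We can now pass from the moments to the Betti numbers themselves.

\vspace{6pt}
\noindent{\em Proof of Theorem \ref{main0}.  }
Part (1) is the case $g=0$ of \eqref{leading}. That formula also shows that $p_i(d)=o(p_g(d))$ for $i<g$, so $[u^{2g}]P_d(u)\sim p_g(d)$ by \eqref{pg}. Hence
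$$
\frac{\bE[(J_d/\si_d)^{2g}]}{(2g)!}\sim\frac{p_g(d)}{\si_d^{2g}\,p_0(d)}\longrightarrow(2\pi)^{2g}\be_g .
$$
The odd moments vanish. By \eqref{logistic}, the limits are the moments of the logistic distribution, and (2) follows by the method of moments.

For (3) we may assume $x>0$ by Poincar\'e duality. By the hard Lefschetz theorem, $b_{2i}(M_d)$ is nonincreasing for $i\geq\frac{d^2+1}2$. Fix $0<\eta<x$. For large $d$, the number $b_{2j}(M_d)$ then lies between the averages of $b_{2i}(M_d)$ over $j\leq i<j+\eta\si_d$ and over $j-\eta\si_d<i\leq j$. By (2),
$$
\frac1\eta\int_x^{x+\eta}f\;\leq\;\liminf\frac{\si_d\,b_{2j}(M_d)}{\chi(M_d)}\;\leq\;\limsup\frac{\si_d\,b_{2j}(M_d)}{\chi(M_d)}\;\leq\;\frac1\eta\int_{x-\eta}^{x}f .
$$
Letting $\eta\to0$ gives $b_{2j}(M_d)\sim f(x)\chi(M_d)/\si_d$, and (3) follows from (1). The first of the inequalities also holds at $x=0$, for any $\eta>0$, which gives the lower bound there.
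\epf

The theorem also describes the Lefschetz decomposition, that is, the spin content of the BPS states.

\begin{cor}
Let $x>0$. In the Lefschetz $\mathfrak{sl}_2$-module $H^*(M_d)$, the irreducible summands of spin at least $x\si_d$ account for a fraction of the total dimension which tends to
$$
1-\tanh(x/2)+\frac{x}{2\cosh^2(x/2)}.
$$
\end{cor}
\bpf
Let $j$ be the least integer with $\ell:=j-\frac{d^2+1}2\geq x\si_d$. There are $b_{2j}(M_d)$ summands of spin at least $\ell$. They contain all the cohomology with $|J_d|\geq\ell$, and each has $2\ell-1$ further dimensions. By Theorem \ref{main0}, the fraction tends to $2\int_x^\infty f+2xf(x)$.
\epf

\paragraph{Comparison to the quantum mirror curve}
Put $\nu^2=-3u^2$. By Stirling's series, the exponent $\varphi(t)+\ep(t)$ in \eqref{closed} is the asymptotic expansion of
$$
t\log\frac{27}{\nu}-\nu\log\frac{\Gamma(\frac12+t/\nu)}{\sqrt{2\pi}}
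$$
as $\nu\to0$. This is the Gamma function behaviour expected near the conifold point from the quantization of the mirror curve \cite{ACDKV}. The proof above does not use that description.

\paragraph{The case $g=0$}
For $g=0$ the integrand in \eqref{closed} is bounded near $0$, and we may collapse $\cH$ onto the negative axis. This gives the following.

\begin{cor}
We have
$$
\chi(M_d)=\frac{2\,e^{cd}}{3\sqrt3\,d^2}\int_0^1\Big(\frac x{27e}\Big)^{\ka d\,x}\sin(\pi\ka d\,x)\;dx\cdot\Big(1+O\Big(\frac{\log d}d\Big)\Big).
$$
\end{cor}

For $d=10$ the main term is about $3.6\times10^8$, and $\chi(M_{10})=360012150$. The leading asymptotic of Theorem \ref{main0}(1) is still about ten times too large at this degree.

\end{document}
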